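\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\p}{\partial}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uinc}{u^{\rm inc}}
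\newcommand{\usc}{u^{\rm sc}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[On scattering behavior of conical points]{On scattering behavior of conical points with anisotropic inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scattering at a fixed wave number by a penetrable anisotropic Lipschitz obstacle in $\mR^n$, near a boundary point $x_0$ where the refractive index jumps. In every dimension, we prove that all incident waves scatter if some blowup of the obstacle at $x_0$ is properly contained in a half-space, or properly contains one. This covers every singular point of a convex obstacle, and extends the results of Kow, Salo and Shahgholian on planar corners and edges. The leading coefficient need only be measurable with $\abs{A(x)-\id}=o(\abs{x-x_0}^2)$, and this rate is optimal. We also show that the geometric hypothesis cannot be removed: there is an isotropic medium in $\mR^3$ with a saddle-shaped conical point, and nonzero contrast at the vertex, which does not scatter a certain Herglotz wave.
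\end{abstract}

\subjclass[2020]{35J15, 35P25, 35R35}
\keywords{free boundary, nonscattering, conical points, spherical harmonics, blowup solutions}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mathematical model}

Fix $n\ge2$ and a wave number $\kappa>0$. A \emph{medium} $(D,A,\rho)$ consists of a bounded Lipschitz domain $D\subset\mR^n$ with connected exterior, a real symmetric uniformly elliptic matrix $A\in (L^\infty(\mR^n))^{n\times n}$, and a positive function $\rho\in L^\infty(\mR^n)$, with $A=\id$ and $\rho=1$ outside $D$. An \emph{incident wave} is a solution $\uinc\not\equiv0$ of $(\Delta+\kappa^2)\uinc=0$ in $\mR^n$. A corresponding \emph{scattered field} is an outgoing function $\usc\in H^1_{\rm loc}(\mR^n)$ such that, in the weak sense,
\begin{equation}\label{eq:total}
(\nabla\cdot A\nabla+\kappa^2\rho)(\uinc+\usc)=0\quad\text{in }\mR^n.
\end{equation}
The medium is \emph{nonscattering} for $\uinc$ if \eqref{eq:total} has a solution with $\usc=0$ in $\mR^n\setminus\ol D$. If there is no such incident wave, we say that the medium \emph{scatters every incident wave nontrivially}. These definitions do not require uniqueness of the scattered field.

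The question is which singularities of $\p D$ force every incident wave to scatter. Kow, Salo and Shahgholian \cite{KSS26}, building on \cite{SS25}, treated corners in the plane and edges in higher dimensions. Here we consider general vertices.

\subsection{Definitions and terminology}

We write $h=\kappa^2(\rho-1)$ for the contrast and $B_r=B_r(0)$. Our assumptions on the coefficients concern a single point.

\begin{definition}\label{def:admissible}
A point $x_0\in\p D$ is \emph{admissible} if, as $x\to x_0$ within $D$,
\begin{enumerate}
\item[(i)] $h(x)\to h_0$ for some $h_0\neq0$, and
\item[(ii)] $\abs{A(x)-\id}=o(\abs{x-x_0}^2)$.
\end{enumerate}
\end{definition}

By a \emph{Lipschitz epigraph} we mean a rotation of a set $\{x_n>\gamma(x')\}$, where $\gamma:\mR^{n-1}\to\mR$ is Lipschitz and $\gamma(0)=0$. A \emph{half-space} is always a set $\{x\cdot e>0\}$ with $\abs e=1$.

\begin{definition}
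A Lipschitz epigraph $E$ is a \emph{blowup set} of $D$ at $x_0\in\p D$ if the characteristic functions of $(D-x_0)/r_j$ converge to $\chi_E$ in $L^1_{\rm loc}(\mR^n)$ for some sequence $r_j\to0$. We call $E$ \emph{one-sided} if it is contained in a half-space or contains a half-space.
\end{definition}

Blowup sets exist at every boundary point by the Arzel\`a--Ascoli theorem. They need not be unique, and they need not be cones.

\subsection{Methodology}

Suppose that the medium is nonscattering and that $\uinc$ vanishes to order $m\ge0$ at an admissible point. Rescaling $\usc$ as in \cite{SS25,KSS26} leads to the problem
\begin{equation}\label{eq:blowup}
\Delta w=H\chi_E\ \text{ in }\mR^n,\qquad w=0\ \text{ in }\mR^n\setminus E,
\end{equation}
where $H\not\equiv0$ is a harmonic homogeneous polynomial of degree $m$ and $E$ is a blowup set. We reach \eqref{eq:blowup} by energy estimates, and apply the monotonicity formula only to the limit problem. For this reason no modulus of continuity and no derivatives of the coefficients are needed.

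The main issue is to understand the homogeneous solutions of \eqref{eq:blowup} when $n\ge3$. Let $w_j$ be the spherical harmonic components of such a solution on the unit sphere, and let $\lambda_j=j(j+n-2)$. We show that
\begin{equation}\label{eq:idea}
\sum_{j\ge0}(\lambda_j-\lambda_m)(\lambda_j-\lambda_{m+2})\norm{w_j}_{L^2}^2=0.
\end{equation}
The only negative coefficient is the one with $j=m+1$. When $E$ is one-sided, a reflection removes this term, and it follows that $E$ is a half-space. For general $E$ this conclusion is false. We construct nonflat solutions with $n=3$ and $m=6$ by bifurcation from a half-space.

\subsection{Statements of the main results and related work}

The results may be summarized as follows.
\begin{itemize}
\item In every dimension, admissible one-sided singular points always scatter (Theorem~\ref{thm:1} and Corollary~\ref{cor:1}).
\item If $o$ is replaced by $O$ in condition (ii), every Lipschitz cone occurs in some nonscattering medium (Example~\ref{ex:rate}).
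\item In $\mR^3$, an admissible conical point which is not one-sided can be nonscattering, even when $A\equiv\id$ (Theorem~\ref{thm:2}).
\end{itemize}

\subsubsection{One-sided singular points}

\begin{theorem}\label{thm:1}
Let $(D,A,\rho)$ be a medium in $\mR^n$, $n\ge2$, and let $x_0\in\p D$ be admissible. Suppose that $D$ has a blowup set $E$ at $x_0$ which is not a half-space, and that
\begin{itemize}
\item either $E$ is one-sided,
\item or $n=2$.
\end{itemize}
Then the medium scatters every incident wave nontrivially.
\end{theorem}

\begin{corollary}\label{cor:1}
A medium $(D,A,\rho)$ in $\mR^n$, $n\ge2$, scatters every incident wave nontrivially in each of the following cases.
\begin{enumerate}
\item[(a)] $D$ has two distinct supporting hyperplanes at an admissible point $x_0$. This holds if $D$ is convex and $\p D$ is not differentiable at $x_0$.
\item[(b)] For an admissible point $x_0$ and some $r>0$, the set $B_r(x_0)\setminus D$ has two distinct supporting hyperplanes at $x_0$.
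\item[(c)] Some admissible point is a corner of a piecewise $C^1$ planar boundary, or an edge point in the sense of \cite[Definition~1.3]{KSS26}, with angle in $(0,2\pi)\setminus\{\pi\}$.
\item[(d)] All points of $\p D$ are admissible, and the boundary of the convex hull of $D$ is not $C^1$.
\end{enumerate}
\end{corollary}

The closest earlier results are \cite[Theorems~1.4 and~1.6]{KSS26}. They concern convex planar domains and case (c), and assume that $h$ is $C^\alpha$ near $x_0$ with $h(x_0)\ne0$, that $A\in C^1(\ol D)$, and that
\begin{equation}\label{eq:old}
\abs{A(x)-\id}\le C\abs{x-x_0}^{2+\alpha},\qquad \abs{\nabla A(x)}\le C\abs{x-x_0}^{1+\alpha}.
\end{equation}
It is suggested there that $\abs{x-x_0}^\alpha$ might be replaced by a double-Dini modulus. Theorem~\ref{thm:1} allows any modulus and needs no condition on $\nabla A$. The next example shows that one cannot go further.

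\begin{example}[Optimality of condition (ii)]\label{ex:rate}
Let $D$ coincide with a Lipschitz cone in $B_R$. Put $r=\abs x$ and $\mathcal J(r)=r^{1-n/2}J_{n/2}(\kappa r)$, where $J_\nu$ is the Bessel function. Then $\mathcal J$ extends to a smooth odd function with $\mathcal J'(0)\ne0$, and $\uinc=\mathcal J(r)x_1/r$ is an incident wave. Decrease $R$ so that $\mathcal J\ne0$ on $(0,R]$, and let $\eta\in C_c^\infty(B_R)$ be radial and equal to $1$ near $0$. For small $t>0$, define in $D$
\[
A=\id+t\eta\,x\otimes x,\qquad h=-t\,\frac{(r^{n+1}\eta\mathcal J')'}{r^{n-1}\mathcal J}.
\]
These coefficients are smooth on $\ol D$, with $h(0)=-(n+1)t\neq0$ and $\abs{A-\id}\le C\abs x^2$. The field $(A-\id)\nabla\uinc$ is radial, so it has no flux through $\p D$, and its divergence in $D$ is $-h\uinc$. Hence \eqref{eq:total} holds with $\usc\equiv0$.
\end{example}

The geometric hypothesis in \cite[Theorem~1.4]{KSS26} is that $\p D$ is not $C^1$ \emph{near} $x_0$. For convex $D$ this has to be understood as a corner \emph{at} $x_0$, as in Corollary~\ref{cor:1}(a). Corners which merely accumulate at $x_0$ are not enough.

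\begin{example}[The singular point must be $x_0$]\label{ex:position}
Let $n=2$, $x_0=(1,0)$, and let $\kappa<k$ be positive zeros of $J_0$. Put $\uinc=J_0(\kappa r)$ and $u_0=cJ_0(kr)$, with $c$ chosen so that their radial derivatives agree at $r=1$. Bessel's equation shows that $w=u_0-\uinc=O(\abs{1-r}^3)$. For all large $j$ let $\ell_j=2^{-j}$ and $\delta_j=\ell_j^3$. Cutting the unit disk along the chords with endpoints $e^{i(\ell_j\pm\delta_j)}$ leaves a convex domain $D=\{r<R(\theta)\}$ whose corners accumulate at $x_0$.

Take standard cutoffs $\chi_j\in C_c^\infty(B_{3\delta_j}(e^{i\ell_j}))$, equal to $1$ on $B_{2\delta_j}(e^{i\ell_j})$, and $\xi_j(r)$, equal to $1$ for $r\ge1-\ell_j$ and to $0$ for $r\le1-2\ell_j$. Set
\[
u=u_0-\sum_j\chi_jw,\qquad g_j=-(\Delta+k^2)(\chi_jw),\qquad X_j=\frac1r\int_r^{R(\theta)}g_j(t,\theta)\,t\,\rmd t.
\]
We have $\abs{g_j}+\delta_j\abs{\nabla g_j}\le C\delta_j$, and $g_j=0$ on the unit circle, which contains the corners. Hence $X_j$ is $C^1$ on $\ol D\cap\{r\ge\frac12\}$, satisfies $\abs{X_j}+\delta_j\abs{\nabla X_j}\le C\delta_j^2$ there, and is supported in $\abs{\theta-\ell_j}\le4\delta_j$. Define in $D$
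\[
A=\id+\sum_j\frac{\xi_jX_j}{\p_ru}\,\frac{x\otimes x}{r^2},\qquad \kappa^2\rho=k^2-\sum_j\frac{\xi_j'X_j}{u}.
\]
Here $u\in C^2$, $\p_ru\neq0$ near $r=1$, and $\abs u$ is comparable to $\ell_j$ on $\supp(\xi_j'X_j)$. It follows that $A,\rho\in C^1(\ol D)$, that \eqref{eq:old} holds with $\alpha=1$, and that $h(x_0)=k^2-\kappa^2\ne0$. Since $r^{-1}\p_r(rX_j)=-g_j$, we have $(\nabla\cdot A\nabla+\kappa^2\rho)u=0$ in $D$. On $\p D$ we have $A=\id$, $u=\uinc$ and $\nabla u=\nabla\uinc$. Thus the medium is nonscattering.
\end{example}

To our knowledge, Corollary~\ref{cor:1}(a) is new for $n\ge3$ even when $A\equiv\id$ and $\rho$ is constant in $D$. Corner scattering began with the rectangular corners of \cite{BPS14}. Circular cones in $\mR^3$ were treated in \cite{PSV17}, apart from countably many apertures, and without exceptions in \cite{EH18}, which also covers curvilinear polyhedra. Bl{\aa}sten and Pohjola \cite{BP22} considered star-shaped cones in $\mR^3$, with a countable exceptional set in each of their deformation families. Convex planar domains and $C^1$ edges were treated for $A\equiv\id$ in \cite{SS25}, and planar corners with a scalar leading coefficient in \cite{CX21}. The free boundary results of \cite{CV23,SS21,KSS24} apply to all Lipschitz domains, but require a nonvanishing condition on the incident wave. For recent developments see the survey \cite{CV26}, the work \cite{RX26} on split corners, and \cite{KSSelastic} on elastic corners and edges.

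\subsubsection{Saddle-shaped conical points}

Salo and Shahgholian \cite[Section~1]{SS25} proved that for a planar Lipschitz domain every blowup limit is supported on a half-plane, and left the corresponding statement for $n\ge3$ open. That statement is false, and its failure is realized by an actual medium.

\begin{theorem}\label{thm:2}
There are a cone $\Gamma\subset\mR^3$ and a harmonic homogeneous polynomial $H\not\equiv0$ of degree $6$ with the following properties.
\begin{enumerate}
\item[(a)] $\Gamma$ is a Lipschitz epigraph, $\p\Gamma\setminus\{0\}$ is real analytic, and $\Gamma$ is not a half-space.
\item[(b)] Problem \eqref{eq:blowup} with $E=\Gamma$ has a solution which is homogeneous of degree $8$.
\item[(c)] For every $\kappa>0$ there is a medium $(D,\id,\rho)$ which is nonscattering for a Herglotz wave, such that $D$ coincides with $\Gamma$ near $0$, $\p D\setminus\{0\}$ is smooth, $\rho\in C^1(\ol D)$ and $\rho(0)>1$.
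\end{enumerate}
\end{theorem}

The boundary of $\Gamma$ is close to the surface $x_3=\eps\abs{x'}\cos3\theta$, and $\eps>0$ may be taken arbitrarily small. The products $\Gamma\times\mR^{n-3}$ give nonflat solutions of \eqref{eq:blowup} for every $n\ge3$. Bifurcation has been used to produce domains for other overdetermined problems on the sphere, see for instance \cite{FMW}.

The index $\rho$ in (c) is variable, and we make no claim about examples with constant index. We also do not consider the regime $A(x_0)\neq\id$ of \cite[Theorems~1.7 and~1.9]{KSS26}.

\section{Proof of Theorem \ref{thm:1} and Corollary \ref{cor:1}}\label{sec:2}

Throughout this section the medium is nonscattering for $\uinc$, and $x_0=0$ is admissible. Since the coefficients are real, we may assume that $\uinc$ and $u:=\usc$ are real. Let $P$ be the first nonzero homogeneous term in the Taylor series of the analytic function $\uinc$ at $0$, and let $m\ge0$ be its degree. The Helmholtz equation gives $\Delta P=0$. Put
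\[
H=-h_0P,\qquad N=m+2.
\]
Equation \eqref{eq:total} reads $(\nabla\cdot A\nabla+\kappa^2\rho)u=g+\nabla\cdot G$, where
\begin{equation}\label{eq:data}
g=-h\uinc=H\chi_D+o(\abs x^m),\qquad G=(\id-A)\nabla\uinc=o(\abs x^{m+1}).
\end{equation}
For a function $v$ on $\mR^n$ we write $v_r(x)=r^{-N}v(rx)$. Then
\begin{equation}\label{eq:scaled}
\nabla\cdot A(rx)\nabla u_r+r^2\kappa^2\rho(rx)u_r=r^{-m}g(rx)+\nabla\cdot\bigl(r^{-m-1}G(rx)\bigr).
\end{equation}
We bound $u_r$ in Section~\ref{sec:decay} and pass to the limit in Section~\ref{sec:blowup}. Section~\ref{sec:cones} classifies the one-sided homogeneous solutions, and Section~\ref{sec:conclusions} completes the proofs.

\subsection{Optimal decay rate}\label{sec:decay}

The next lemma is an $L^2$ version of the compactness argument in \cite[Section~2]{SS25} and \cite[Lemma~2.1]{KSS26}, which goes back to Karp and Shahgholian.

\begin{lemma}\label{lem:decay}
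The function $S(r)=\norm{u_r}_{L^2(B_1)}$ is bounded on $(0,\infty)$.
\end{lemma}

\begin{proof}
The function $S$ is continuous, tends to $0$ at infinity, and satisfies
\begin{equation}\label{eq:S}
\norm{u_r}_{L^2(B_R)}=R^{N+n/2}S(Rr).
\end{equation}
Suppose that $S$ is unbounded, and let $r_j$ maximize $S$ on $[1/j,\infty)$. Then $S(r_j)\to\infty$ and $r_j\to0$. The functions $v_j=u_{r_j}/S(r_j)$ have norm $1$ in $L^2(B_1)$, and are bounded in $L^2(B_3)$ by \eqref{eq:S}. By \eqref{eq:data}, \eqref{eq:scaled} and Caccioppoli's inequality, they are bounded in $H^1(B_2)$. A subsequence converges weakly in $H^1(B_2)$ and strongly in $L^2(B_2)$ to some $v$ with $\norm v_{L^2(B_1)}=1$.

Since $A(r_jx)\to\id$ uniformly on $B_2$, dividing \eqref{eq:scaled} by $S(r_j)$ and passing to the limit gives $\Delta v=0$. Since $D$ is Lipschitz, $v$ vanishes in the intersection of $B_2$ with an open cone. Thus $v\equiv0$, a contradiction.
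\end{proof}

\subsection{Blowup solutions}\label{sec:blowup}

We call $(w,E)$ a \emph{global solution} if $E$ is a Lipschitz epigraph, $w\in H^1_{\rm loc}(\mR^n)$ solves \eqref{eq:blowup}, and $\sup_{r>0}\norm{w_r}_{L^2(B_1)}<\infty$. It is \emph{homogeneous} if $w_r=w$ for all $r>0$. In that case $E$ is a cone, because $H\chi_E=\Delta w$ is homogeneous and $H\ne0$ almost everywhere.

\begin{lemma}\label{lem:limit}
For every blowup set $E$ of $D$ at $0$ there is a global solution $(w,E)$.
\end{lemma}

\begin{proof}
Let $r_j\to0$ be a sequence defining $E$. By Lemma~\ref{lem:decay}, \eqref{eq:S} and Caccioppoli's inequality, a subsequence of $u_{r_j}$ converges to some $w$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. By \eqref{eq:data} we have $r_j^{-m}g(r_jx)\to H\chi_E$ and $r_j^{-m-1}G(r_jx)\to0$ in $L^2_{\rm loc}$. Passing to the limit in \eqref{eq:scaled} and in $(1-\chi_{D/r_j})u_{r_j}=0$ gives \eqref{eq:blowup}. Finally, $\norm{w_r}_{L^2(B_1)}=\lim_jS(rr_j)\le\sup S$.
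\end{proof}

Let $(w,E)$ be a global solution. By the interior Calder\'on--Zygmund estimate, $\{w_r\}_{r>0}$ is bounded in $W^{2,p}(B_R)$ for all $p,R<\infty$. Hence every sequence $(w_{r_j},E/r_j)$ has a subsequence converging in $C^1_{\rm loc}\times L^1_{\rm loc}$ to a global solution. We use the Weiss energy \cite{Wei99} in the form given in \cite[Section~3.1]{SS25}:
\[
W(r,w)=\int_{B_1}\bigl(\abs{\nabla w_r}^2+2Hw_r\bigr)\,\rmd x-N\int_{\p B_1}w_r^2\,\rmd S.
\]

\begin{lemma}\label{lem:weiss}
Let $(w,E)$ be a global solution. Then $W(\cdot,w)$ is bounded and nondecreasing, and it is constant only if $w$ is homogeneous. Every limit of $(w_{r_j},E/r_j)$ with $r_j\to0$, respectively $r_j\to\infty$, is homogeneous and has energy $W(0+,w)$, respectively $W(\infty,w)$.
\end{lemma}

\begin{proof}
Boundedness follows from the preceding estimates. Since $w\in H^2_{\rm loc}\cap C^1$, we may differentiate and integrate by parts to get
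\[
\frac12\p_rW(r,w)=\int_{B_1}(H-\Delta w_r)\,\p_rw_r\,\rmd x+\int_{\p B_1}(x\cdot\nabla w_r-Nw_r)\,\p_rw_r\,\rmd S,
\]
where $r\p_rw_r=x\cdot\nabla w_r-Nw_r$. The first integrand vanishes almost everywhere by \eqref{eq:blowup}. The second is $r(\p_rw_r)^2$. This proves the first assertion. If $w_{r_j}\to v$ with $r_j\to0$, then $W(s,v)=\lim_jW(sr_j,w)=W(0+,w)$ for all $s>0$, so $v$ is homogeneous. The case $r_j\to\infty$ is the same.
\end{proof}

\subsection{Classification of one-sided cones}\label{sec:cones}

Let $\mS$ be the unit sphere and $\mS^\pm=\mS\cap\{\pm x_n>0\}$. Let $\mY_j$ be the space of spherical harmonics of degree $j$, that is, the kernel of
\[
L_j=\Delta_{\mS}+\lambda_j,\qquad \lambda_j=j(j+n-2).
\]
For real $\varphi\in H^2(\mS)$ with components $\varphi_j\in\mY_j$, define
\begin{equation}\label{eq:Q}
Q(\varphi)=\int_{\mS}L_N\varphi\,L_m\varphi\,\rmd S=\sum_{j\ge0}(\lambda_j-\lambda_N)(\lambda_j-\lambda_m)\norm{\varphi_j}_{L^2(\mS)}^2.
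\end{equation}
Since $N=m+2$, the series shows that:
\begin{enumerate}
\item[(Q1)] $Q(\varphi+Y)=Q(\varphi)$ for every $Y\in\mY_m\oplus\mY_N$;
\item[(Q2)] if $\varphi\perp\mY_{m+1}$, then $Q(\varphi)\ge0$, with equality only if $\varphi\in\mY_m\oplus\mY_N$.
\end{enumerate}
The next lemma replaces the orthogonality in (Q2) by a support condition. This use of orthogonality on the sphere is in the spirit of the Brelot--Choquet theorem on nonnegative divisors of harmonic polynomials \cite{BC55}.

\begin{lemma}\label{lem:positivity}
Let $\varphi\in H^2(\mS)$ satisfy $L_N\varphi=0$ in $\mS^-$. Then $Q(\varphi)\ge0$. If $Q(\varphi)=0$, then $L_N\varphi=Y\chi_{\mS^+}$ for some $Y\in\mY_m$.
\end{lemma}

\begin{proof}
We first find a decomposition $\varphi=\varphi^\flat+\varphi^\sharp$ in $H^2(\mS)$ and a function $Z\in\mY_N$ such that
\begin{equation}\label{eq:split}
Q(\varphi)=Q(\varphi^\flat)+Q(\varphi^\sharp),\qquad \varphi^\sharp\perp\mY_m\oplus\mY_{m+1},\qquad \varphi^\flat=Z\ \text{ in }\mS^-.
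\end{equation}
If $n=2$, the equation in $\mS^-$ is $\varphi''+N^2\varphi=0$, and we take $\varphi^\sharp=0$.

Let $n\ge3$, and write points of $\mS$ as $(\omega\sin t,-\cos t)$ with $\omega\in\mS^{n-2}$ and $0\le t\le\pi$. The space $\mY_j$ has the standard orthogonal basis
\[
T_{j,k}(t)\,Y_{k,l}(\omega),\qquad 0\le k\le j,
\]
where $\{Y_{k,l}\}_l$ is an orthonormal basis of the spherical harmonics of degree $k$ on $\mS^{n-2}$, and $T_{j,k}$ is $\sin^kt$ times a Gegenbauer polynomial in $\cos t$. Let $\varphi^\flat$ consist of the terms of the expansion of $\varphi$ with $k\le m+1$, and let $\varphi^\sharp$ consist of the others. This splits an orthogonal eigenbasis of $\Delta_\mS$, and the terms of $\varphi^\sharp$ have $j\ge k\ge m+2$. So the first two properties in \eqref{eq:split} hold.

The function $\varphi^\flat$ is the finite sum of the terms $a_{k,l}(t)Y_{k,l}(\omega)$ with $k\le m+1$, where $a_{k,l}(t)=\int_{\mS^{n-2}}\varphi\, Y_{k,l}\,\rmd\omega$. Since $L_N\varphi=0$ in $\mS^-$, the function $\varphi$ is smooth there. Thus $a=a_{k,l}$ is bounded near $t=0$ and solves
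\[
a''+(n-2)\cot t\;a'-\frac{k(k+n-3)}{\sin^2t}\,a+\lambda_Na=0,\qquad 0<t<\pi/2.
\]
The indicial roots at $0$ are $k$ and $3-n-k$. The second root is negative unless $n=3$ and $k=0$, in which case the second solution is logarithmic. Hence the bounded solutions form a one-dimensional space. Since $k\le N$, this space is spanned by $T_{N,k}$. This proves \eqref{eq:split}.

The function $v=\varphi^\flat-Z\in H^2(\mS)$ vanishes in $\mS^-$. Put
\[
\tilde v(x)=v(x)+(-1)^mv(-x).
\]
The two summands are supported in opposite closed hemispheres. The integral formula in \eqref{eq:Q} and (Q1) therefore give $Q(\tilde v)=2Q(v)=2Q(\varphi^\flat)$. Moreover $\tilde v$ has parity $(-1)^m$, so $\tilde v\perp\mY_{m+1}$. By (Q2),
\[
Q(\varphi)=\tfrac12Q(\tilde v)+Q(\varphi^\sharp)\ge0.
\]
If equality holds, then $\varphi^\sharp\in\mY_N$ and $\tilde v\in\mY_m\oplus\mY_N$. Hence $L_N\varphi=L_Nv=\chi_{\mS^+}L_N\tilde v$, and $L_N\tilde v\in\mY_m$.
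\end{proof}

\begin{proposition}\label{prop:cones}
Let $(w,E)$ be a homogeneous global solution with $E$ one-sided. Then $E$ is a half-space, and $W(1,w)$ depends only on $H$.
\end{proposition}

\begin{proof}
Let $\Omega=E\cap\mS$ and $d=\lambda_N-\lambda_m>0$. The restriction of $w$ to $\mS$ lies in $H^2(\mS)$ and satisfies $L_Nw=H\chi_\Omega$. The function $L_mw=H\chi_\Omega-dw$ vanishes almost everywhere outside $\Omega$. Since $L_mH=0$,
\[
Q(w)=\int_\Omega H\,L_mw\,\rmd S=\int_\mS H\,L_mw\,\rmd S=0.
\]
This is \eqref{eq:idea}. After a rotation, either $\Omega\subset\mS^+$ or $\Omega\supset\mS^-$. In the first case put $\varphi=w$ and $K=\Omega$. In the second put $\varphi=H/d-w$ and $K=\mS\setminus\ol\Omega$. In both cases $K$ is a nonempty open subset of $\mS^+$, $L_N\varphi=H\chi_K$, and $Q(\varphi)=0$ by (Q1).

Lemma~\ref{lem:positivity} gives $H\chi_K=Y\chi_{\mS^+}$ with $Y\in\mY_m$. Then $Y=H$ on $K$, and hence on $\mS$ by analyticity. Since $H\ne0$ almost everywhere, $\chi_K=\chi_{\mS^+}$ almost everywhere. Thus $E$ is a half-space.

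Integration by parts and homogeneity give $W(1,w)=\int_{B_1}Hw=(m+N+n)^{-1}\int_\mS Hw$. As $H^2$ is even and $\Omega$ is a hemisphere,
\[
d\int_\mS Hw\,\rmd S=\int_\mS H\,L_Nw\,\rmd S=\int_\Omega H^2\,\rmd S=\frac12\int_\mS H^2\,\rmd S.\qedhere
\]
\end{proof}

\subsection{Conclusions}\label{sec:conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Suppose that the medium is nonscattering for some incident wave. Lemma~\ref{lem:limit} gives a global solution $(w,E)$. Let $(w^0,E^0)$ and $(w^\infty,E^\infty)$ be limits of its rescalings along sequences tending to $0$ and to $\infty$. Both are homogeneous by Lemma~\ref{lem:weiss}.

If $E$ is one-sided, so are $E^0$ and $E^\infty$, because half-spaces are invariant under dilations. If $n=2$, the cones $E^0$ and $E^\infty$ are sectors, and every sector is one-sided. In either case Proposition~\ref{prop:cones} shows that $E^0$ and $E^\infty$ are half-spaces and that $W(0+,w)=W(\infty,w)$. By Lemma~\ref{lem:weiss}, $w$ is homogeneous. Hence $E=E^0$ is a half-space, contrary to the hypothesis.
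\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
In case (a), every blowup set $E$ at $x_0$ lies in the intersection of two distinct half-spaces. In case (b) the same is true of $\mR^n\setminus\ol E$. In case (c), $E$ is a rotation of the product of $\mR^{n-2}$ with a sector of angle different from $\pi$. In all three cases $E$ is one-sided and is not a half-space, so Theorem~\ref{thm:1} applies.

In case (d), let $K$ be the convex hull of $\ol D$. A convex body with a unique supporting hyperplane at every boundary point has $C^1$ boundary. So two distinct supporting hyperplanes of $K$ meet at a point of $K$. Their common intersection with $K$ is a nonempty compact face, and therefore contains an extreme point $x_0$ of $K$. Then $x_0\in\ol D\cap\p K\subset\p D$, and (a) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

Now let $n=3$. On $\mS$ we use the coordinates $x=(\sqrt{1-z^2}\cos\theta,\sqrt{1-z^2}\sin\theta,z)$. The area element is $\rmd z\,\rmd\theta$, and
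\[
L_7=\p_z(1-z^2)\p_z+(1-z^2)^{-1}\p_\theta^2+56.
\]
A function is called \emph{symmetric} if it is even and $2\pi/3$-periodic in $\theta$. We write
\[
c_j=\cos3j\theta,\qquad \av{g}=\frac1\pi\int_0^{2\pi}g\,\rmd\theta.
\]
Consider the functions
\begin{equation}\label{eq:Hs}
H_s=1-21z^2+63z^4-\tfrac{231}5z^6+\tau(1-z^2)^{3/2}\bigl(z-\tfrac{11}3z^3\bigr)c_1+\tau s(1-z^2)^3c_2.
\end{equation}
The coefficients of $c_0,c_1,c_2$ are multiples of the Legendre functions $P_6,P_6^3,P_6^6$. Thus $H_s\in\mY_6$, and we identify it with a harmonic homogeneous polynomial. Since $P_6$ has simple zeros, all in $(-1,1)$, we can fix $\tau\in(0,\frac12)$ so small that
\begin{equation}\label{eq:regular}
\nabla H_s\neq0\ \text{ in }\mR^3\setminus\{0\}\quad\text{for all }\abs s\le1.
\end{equation}
On the equator $H_s=1+\tau sc_2$. On $\mS$, the Euclidean derivative in $x_3$ is
\begin{equation}\label{eq:d3}
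\p_3H_s=6zH_s+(1-z^2)\p_zH_s.
\end{equation}

Instead of $w$ we construct $U=\p_3w$, which solves a problem of Bernoulli type. We then recover $w$ by integration, as in the Baiocchi transform \cite{Bai72}. Section~\ref{sec:reduction} solves the problem for $U$ up to one scalar error $\mu$. Section~\ref{sec:expansion} shows that $\mu$ changes sign, and Section~\ref{sec:medium} builds the cone and the medium.

\subsection{Reduction to a scalar equation}\label{sec:reduction}

For a small function $f(\theta)$, let $\Omega_f=\{z>f(\theta)\}\subset\mS$. If $\nu$ is the inward unit normal and $\rmd\ell$ is arc length on $\p\Omega_f$, then
\begin{equation}\label{eq:conormal}
\p_\nu U\,\rmd\ell=\mathcal N_fU\,\rmd\theta,\qquad \mathcal N_f=(1-f^2)\p_z-\frac{f'}{1-f^2}\,\p_\theta.
\end{equation}
Taking $U=x_3=z$ gives $\nu_3\,\rmd\ell=(1-f^2)\,\rmd\theta$.

\begin{lemma}\label{lem:IFT}
There is a smooth map $(\eps,s)\mapsto(f,\mu)\in C^{2,1/2}(\mS^1)\times\mR$, defined near $(0,0)$ and vanishing at that point, with the following properties. The function $f$ is symmetric, $\av{fc_1}=\eps$, and there is $U\in C^{2,1/2}(\ol{\Omega_f})$ such that
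\begin{equation}\label{eq:bernoulli}
\left\{\begin{aligned}
&L_7U=\p_3H_s&&\text{in }\Omega_f,\\
&U=0,\quad \mathcal N_fU=(1-f^2)H_s+\mu c_1&&\text{on }\p\Omega_f.
\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
The symmetric homogeneous polynomial
\[
U_s=\frac12x_3H_s+\frac12\sum_{k=0}^3\frac{(-1)^kx_3^{2k+1}}{(2k+1)!}\,\Delta_{x'}^kH_s(x',0)
\]
of degree $7$ satisfies $\Delta U_s=\p_3H_s$ in $\mR^3$, with $U_s=0$ and $\p_3U_s=H_s$ on $\{x_3=0\}$. In particular, it solves \eqref{eq:bernoulli} with $f=0$ and $\mu=0$.

Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. For small $f$, the map $T_f(z,\theta)=(z+\chi(z)f(\theta),\theta)$ is a $C^{2,1/2}$ diffeomorphism of $\ol{\mS^+}$ onto $\ol{\Omega_f}$, equal to the identity near the pole. For $V\in C^{2,1/2}(\ol{\mS^+})$ put $U=U_s+V\circ T_f^{-1}$, and define
\[
\mathcal F(V,f,\mu;\eps,s)=\begin{pmatrix}
(L_7U-\p_3H_s)\circ T_f\\
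U|_{z=f}\\
\bigl(\mathcal N_fU-(1-f^2)H_s\bigr)|_{z=f}-\mu c_1\\
\av{fc_1}-\eps
\end{pmatrix}.
\]
We regard $\mathcal F$ as a map into $C^{0,1/2}(\ol{\mS^+})\times C^{2,1/2}(\mS^1)\times C^{1,1/2}(\mS^1)\times\mR$, and restrict all spaces to symmetric functions. The first three components are affine in $V$, with coefficients that are smooth functions of $(f,f',f'')$, of $f$, and of $(f,f')$, respectively. Hence $\mathcal F$ is smooth near the origin, where it vanishes.

On the equator we have $\p_zU_0=H_0=1$, $\p_\theta U_0=0$ and, by \eqref{eq:d3}, $\p_z^2U_0=L_7U_0=\p_zH_0$. The derivative of $\mathcal F$ in $(V,f,\mu)$ at the origin is therefore
\begin{equation}\label{eq:linear}
(\dot V,\dot f,\dot\mu)\mapsto\Bigl(L_7\dot V,\ \ \dot V|_{z=0}+\dot f,\ \ \p_z\dot V|_{z=0}-\dot\mu c_1,\ \ \langle\dot fc_1\rangle\Bigr).
\end{equation}
By even reflection, the kernel of the Neumann problem for $L_7$ on $\mS^+$ consists of the elements of $\mY_7$ that are even in $z$. These are spanned by $P_7^k(z)e^{\pm ik\theta}$ with $k=1,3,5,7$. The symmetric ones are the multiples of $Y=P_7^3(z)c_1$, and $P_7^3(0)\neq0$.

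By Schauder theory and the Fredholm alternative, the Neumann problem with symmetric data is solvable exactly when the data satisfy Green's identity against $Y$. Given a right-hand side for \eqref{eq:linear}, this condition determines $\dot\mu$. Then $\dot V$ is determined up to a multiple of $Y$, the second component gives $\dot f$, and the fourth fixes the multiple. Thus \eqref{eq:linear} is an isomorphism, and the implicit function theorem applies.
\end{proof}

\subsection{Expansion of the scalar equation}\label{sec:expansion}

We compute $\mu$ by testing \eqref{eq:bernoulli} with separated solutions. For $j\ge0$, let $\Phi_j\not\equiv0$ be a solution of
\begin{equation}\label{eq:legendre}
((1-z^2)\Phi_j')'+\Bigl(56-\frac{9j^2}{1-z^2}\Bigr)\Phi_j=0,\qquad -1<z<1,
\end{equation}
which is bounded near $z=1$. Then $\Phi_jc_j$ is smooth and satisfies $L_7(\Phi_jc_j)=0$ away from the south pole. Put
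\[
\psi_j=(1-z^2)\Phi_j'-8z\Phi_j.
\]
By \eqref{eq:legendre}, $\psi_j(0)=\Phi_j'(0)$ and $\psi_j'(0)=(9j^2-64)\Phi_j(0)$.

For $j\le2$, the function $\Phi_j$ is a multiple of $P_7^{3j}$. It has parity $(-1)^{j+1}$, so $\psi_j$ has parity $(-1)^j$. For $j\ge3$, neither $\Phi_j(0)$ nor $\Phi_j'(0)$ vanishes. Otherwise $\Phi_j$ would be odd or even, and $\Phi_jc_j$ would be an element of $\mY_7$ with angular frequency $3j>7$. We may therefore normalize so that
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi_1=z+O(z^3),\qquad \psi_j=1+\alpha_jz+\beta_jz^2+O(z^3)\quad(j\neq1),\\
\Phi_1(0)=-\tfrac1{55},\qquad \alpha_0=\alpha_2=0,\qquad\alpha_4\neq0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:moments}
For the solutions in Lemma~\ref{lem:IFT} and every $j\ge0$,
\begin{equation}\label{eq:moments}
M_j:=\av{c_j\int_0^{f}H_s\psi_j\,\rmd z}=-\mu\av{\Phi_j(f)\,c_jc_1}.
\end{equation}
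\end{lemma}

\begin{proof}
Green's identity for $U$ and $\Phi_jc_j$ in $\Omega_f$ gives
\[
\av{c_j\int_f^1\Phi_j\,\p_3H_s\,\rmd z}+\av{c_j\bigl[(1-z^2)H_s\Phi_j\bigr]_{z=f}}+\mu\av{\Phi_j(f)c_jc_1}=0.
\]
The same identity holds with $f=0$ and $\mu=0$, by using $U_s$. Subtract the two identities, and note that by \eqref{eq:d3}
\[
\p_z\bigl((1-z^2)H_s\Phi_j\bigr)-\Phi_j\,\p_3H_s=H_s\psi_j.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:expansion}
For each fixed $\sigma\in\mR$, as $\eps\to0^+$,
\[
\mu(\eps,\sigma\eps)=-\frac{55\,\alpha_4\tau^2}{768}\,(1+4\sigma)(1+6\sigma)\,\eps^5+O(\eps^6).
\]
\end{lemma}

\begin{proof}
Put $s=\sigma\eps$. By Lemma~\ref{lem:IFT}, $\mu=O(\eps)$ and
\[
f=\eps f_1+\eps^2f_2+\eps^3f_3+O(\eps^4)\quad\text{in }C^{2,1/2},
\]
with $\av{f_1c_1}=1$ and $\av{f_2c_1}=0$. We determine the Fourier coefficients of the symmetric functions $f_k$ one at a time, so no estimate below needs to be uniform in $j$. From \eqref{eq:psi} and \eqref{eq:moments},
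\begin{equation}\label{eq:M}
M_1=\mu\bigl(\tfrac1{55}+O(\eps)\bigr),\qquad M_j=O(\eps\abs\mu)\quad(j\neq1).
\end{equation}
For $z=O(\eps)$ we have $H_s=1+\tau zc_1+\tau\sigma\eps c_2-21z^2+O(\eps^3)$. Hence, for $j\ne1$,
\begin{equation}\label{eq:taylor}
\begin{aligned}
\int_0^fH_s\psi_j\,\rmd z={}&f+\tau\Bigl(\frac{c_1f^2}2+\sigma\eps c_2f\Bigr)+(\beta_j-21)\frac{f^3}3\\
&+\alpha_j\Bigl(\frac{f^2}2+\frac{\tau c_1f^3}3+\frac{\tau\sigma\eps c_2f^2}2\Bigr)+O(\eps^4).
\end{aligned}
\end{equation}

\emph{Step 1: the antipodal symmetry.} Write $f=a+b$, where $a$ contains the modes $c_j$ with $j$ odd and $b$ those with $j$ even. Then $a(\theta+\pi)=-a(\theta)$ and $b(\theta+\pi)=b(\theta)$. For $j\le2$, the function $c_jH_s\psi_j$ is invariant under $(z,\theta)\mapsto(-z,\theta+\pi)$. So $c_j\int_0^aH_s\psi_j\,\rmd z$ changes sign under $\theta\mapsto\theta+\pi$, and has mean zero. Therefore
\begin{equation}\label{eq:thin}
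M_j=\av{c_j\int_a^{a+b}H_s\psi_j\,\rmd z},\qquad j=0,1,2.
\end{equation}
Since $\psi_1=O(z)$, this and \eqref{eq:M} give
\begin{equation}\label{eq:mub}
\abs\mu\le C\eps\norm b_{L^\infty}.
\end{equation}

\emph{Step 2: first and second order.} For $j\ne1$ we have $M_j=O(\eps^2)$, so $\av{f_1c_j}=0$ by \eqref{eq:taylor}. Thus $f_1=c_1$ and $b=O(\eps^2)$. By \eqref{eq:mub} and \eqref{eq:M},
\begin{equation}\label{eq:M4}
\mu=O(\eps^3),\qquad M_j=O(\eps^4)\quad(j\neq1).
\end{equation}
The terms of order $\eps^2$ in \eqref{eq:taylor} now give
\[
\av{\Bigl(f_2+\frac\tau2c_1^3+\tau\sigma c_1c_2+\frac{\alpha_j}2c_1^2\Bigr)c_j}=0\qquad(j\ne1).
\]
The last term contributes nothing, since $c_1^2=(c_0+c_2)/2$ and $\alpha_0=\alpha_2=0$. Using $c_1^3=(3c_1+c_3)/4$ and $c_1c_2=(c_1+c_3)/2$, we find
\begin{equation}\label{eq:f2}
f_2=-\frac\tau8(1+4\sigma)\,c_3.
\end{equation}

\emph{Step 3: third order.} Let $j$ be even. The functions $c_1^2f_2$, $c_2f_2$ and $c_1^3$ contain only odd modes. So the terms of order $\eps^3$ in \eqref{eq:taylor} and \eqref{eq:M4} give
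\[
\av{f_3c_j}=-\alpha_j\av{\Bigl(c_1f_2+\frac\tau3c_1^4+\frac{\tau\sigma}2c_1^2c_2\Bigr)c_j}.
\]
The function in parentheses is a combination of $c_0,c_2,c_4$, and its coefficient of $c_4$ is
\[
\tau\Bigl(-\frac{1+4\sigma}{16}+\frac1{24}+\frac\sigma8\Bigr)=-\frac\tau{48}(1+6\sigma).
\]
Since $\alpha_0=\alpha_2=0$, we conclude that
\begin{equation}\label{eq:b}
b=b_4\,\eps^3c_4+O(\eps^4),\qquad b_4=\frac{\alpha_4\tau}{48}(1+6\sigma).
\end{equation}
By \eqref{eq:mub} and \eqref{eq:M}, it follows that $\mu=O(\eps^4)$ and $M_0,M_2=O(\eps^5)$.

\emph{Step 4: the moment $M_1$.} Put
\[
q(\theta)=\int_a^{a+b}H_s\,\rmd z=b_4\,\eps^3c_4+O(\eps^4).
\]
The interval of integration has length $O(\eps^3)$. On it,
\[
\psi_0=1+O(\eps^2),\qquad\psi_2=1+O(\eps^2),\qquad\psi_1=\eps c_1+\eps^2f_2+O(\eps^3).
\]
Thus \eqref{eq:thin} gives $\av{qc_j}=M_j+O(\eps^5)=O(\eps^5)$ for $j=0,2$, and so $\av{qc_1^2}=O(\eps^5)$. For $j=1$ it gives
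\[
M_1=\eps\av{qc_1^2}+\eps^2\av{qc_1f_2}+O(\eps^6)=b_4\av{c_4c_1f_2}\eps^5+O(\eps^6).
\]
By \eqref{eq:f2}, $\av{c_4c_1f_2}=-\tau(1+4\sigma)/16$. The lemma follows from \eqref{eq:b} and \eqref{eq:M}.
\end{proof}

\subsection{Conclusions}\label{sec:medium}

\begin{proof}[Proof of Theorem~\ref{thm:2}(a) and (b)]
Fix a small $\eps>0$. By Lemma~\ref{lem:expansion} with $\sigma=0$ and $\sigma=-1/5$, the numbers $\mu(\eps,0)$ and $\mu(\eps,-\eps/5)$ have opposite signs. Hence $\mu(\eps,s)=0$ for some $s\in(-\eps/5,0)$. Let $f$ and $U$ correspond to $(\eps,s)$, and put $H=H_s$. Since $\eps$ is small, $H>0$ on $\p\Omega_f$. The cone over $\Omega_f$ is the Lipschitz epigraph
\[
\Gamma=\{x_3>\gamma(x')\},\qquad\gamma(x')=\abs{x'}\frac{f(\theta)}{\sqrt{1-f(\theta)^2}}.
\]
The function $\gamma$ is nonzero, because $\av{fc_1}=\eps$, and it is invariant under rotation by $2\pi/3$. So it is not linear, and $\Gamma$ is not a half-space.

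Extend $U$ to $\Gamma$ as a homogeneous function of degree $7$, and by zero outside $\Gamma$. By \eqref{eq:bernoulli} and \eqref{eq:conormal}, we have $\Delta U=\p_3H$ in $\Gamma$, while $U=0$ and $\p_\nu U=H\nu_3$ on $\p\Gamma\setminus\{0\}$. Since $U$ is locally Lipschitz, the origin contributes nothing to Green's formula, and we obtain
\[
\Delta U=\p_3(H\chi_\Gamma)\quad\text{in }\mR^3
\]
in the sense of distributions. Define $w(x)=\int_{-\infty}^{x_3}U(x',t)\,\rmd t$. This function is locally Lipschitz, homogeneous of degree $8$, and zero outside $\Gamma$. The distribution $\Delta w-H\chi_\Gamma$ is independent of $x_3$ and vanishes below the graph of $\gamma$. Hence it is zero, which proves (b).

We now use a theorem of Kinderlehrer and Nirenberg \cite{KN77}. Suppose that $w$ is $C^2$ up to a $C^1$ hypersurface from one side, has zero Cauchy data on it, and that $\Delta w$ agrees on that side with a function which is real analytic and nonzero near the hypersurface. Then the hypersurface is real analytic. These hypotheses hold near each point of $\p\Gamma\setminus\{0\}$, since $U$ and $\gamma$ are $C^{2,1/2}$ there and $H>0$. This proves (a). By Schauder estimates, it also shows that $w\in C^\infty(\ol\Gamma\setminus\{0\})$.
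\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(c)]
We construct the total field first and then read off the contrast. Some care is needed on the nodal set of the total field.

Let $r=\abs x$, and let $J(r)$ be the multiple of $r^{-6}j_6(\kappa r)$ with $J(0)=1$, where $j_6$ is the spherical Bessel function. Then $J$ is smooth and even, and $\uinc=J(r)H(x)$ is a Herglotz wave. By \eqref{eq:regular}, we can fix $R>0$ such that $J\ge\frac12$ and $\abs{\nabla\uinc}\ge cr^5$ in $B_R$, with $c>0$. Let $\eta\in C_c^\infty(B_R)$ be radial and equal to $1$ near $0$. Since $H>0$ on $\p\Omega_f$, there is $\zeta\in C_c^\infty(\Omega_f)$ equal to $1$ near $\{H=0\}\cap\ol{\Omega_f}$. We extend $\zeta$ as a homogeneous function of degree $0$.

Let $t>0$ be small. We write $g\in\mO^k$ if $g$ is smooth on $(\ol\Gamma\cap B_R)\setminus\{0\}$ and $\abs{\nabla^lg}\le C_lr^{k-l}$ there for all $l\ge0$, with constants independent of $t$. Put
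\[
v=\uinc-t\eta w,\qquad \mathcal L=\Delta+\kappa^2+t\eta.
\]
Since $w\in\mO^8$, we have $v\in\mO^6$. For small $t$, and with a smaller $c>0$, we have in $\ol\Gamma\cap B_R$
\begin{equation}\label{eq:lower}
\abs{\nabla v}\ge cr^5,\qquad\text{and}\qquad \abs v\ge cr^6\ \text{ on }\supp(1-\zeta).
\end{equation}
Using $\Delta w=H$ in $\Gamma$, we find that in $\Gamma$
\[
F:=\mathcal Lv=t\bigl(\eta(J-1)H-2\nabla\eta\cdot\nabla w-(\Delta\eta+\kappa^2\eta+t\eta^2)w\bigr)\in t\,\mO^8.
\]
To remove this error on the nodal set of $v$, define in $\Gamma\cap B_R$
\[
p=-\frac{\zeta F}{2\abs{\nabla v}^2}\in t\,\mO^{-2}.
\]
Extend $p$ by zero, and put $u=v+pv^2$. Since $F+2p\abs{\nabla v}^2=(1-\zeta)F$, we have $\mathcal Lu=vg$ in $\Gamma\cap B_R$, where
\[
g=\frac{(1-\zeta)F}{v}+2p\Delta v+4\nabla p\cdot\nabla v+v\Delta p+(\kappa^2+t\eta)pv\in t\,\mO^2
\]
by \eqref{eq:lower}. Also $pv\in t\,\mO^4$, so $1+pv\ge\frac12$ for small $t$. Define
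\[
h=t\eta-\frac g{1+pv}\ \text{ in }\Gamma\cap B_R,\qquad h=0\ \text{ elsewhere}.
\]
As $u=v(1+pv)$, we get $(\Delta+\kappa^2+h)u=0$ in $\Gamma\cap B_R$.

The function $\usc:=u-\uinc=-t\eta w+pv^2$ is supported in $\ol\Gamma\cap\supp\eta$. It belongs to $H^2(\mR^3)$, because $w\in H^2_{\rm loc}(\mR^3)$ by (b), while $pv^2\in\mO^{10}$ vanishes near $\p\Gamma\setminus\{0\}$. Hence $(\Delta+\kappa^2+h)u=0$ in all of $\mR^3$.

The function $h$ vanishes outside $\supp\eta$, and $h-t\eta\in t\,\mO^2$. So $h$ extends from $\Gamma$ to a function in $C^1(\ol\Gamma)$, with $h(0)=t$ and $\abs h\le Ct$. Let $D$ be obtained from $\Gamma\cap B_{2R}$ by rounding off the rim $\p\Gamma\cap\p B_{2R}$, without changing the part in $B_R$. Put $\rho=1+\kappa^{-2}h$. For small $t$ this function is positive, and the medium $(D,\id,\rho)$ has all the stated properties.
\end{proof}

\end{document}
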